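\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aloc}{\mathcal{A}_{\mathrm{loc}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Asymptotically abelian time evolutions of quantum spin systems with finite range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Several basic theorems of algebraic quantum statistical mechanics assume that the time evolution is asymptotically abelian in norm. This holds for the even observables of a free Fermi gas, and it is an old question whether it can hold for all observables of a quantum spin system. We show that it can, with an interaction of finite range. In every dimension we give a nearest neighbour interaction, translation invariant away from one hyperplane, for which commutators of local observables decay in norm like $|t|^{-3/2}$. The decay survives all small finite range perturbations near the hyperplane. In dimension at least two we also construct a stationary, ergodic random interaction of finite range whose time evolution is almost surely asymptotically abelian. The case of strictly translation invariant interactions is not settled.
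\end{abstract}

\section{Introduction and Summary of Results}

This section describes the problem and states the theorems. The constructions and proofs occupy the remaining three sections.

A quantum spin system on $\Z^{d}$ is described by the $C^{\ast}$-algebra $\A = \bigotimes_{s \in \Z^{d}} M_{2}(\mathbb{C})$ and a one-parameter group of automorphisms $\alpha_{t}$, the time evolution, which is generated by an interaction \cite{br}. We write $\A_{Y}$ for the subalgebra belonging to a finite set of sites $Y$, and $\Aloc$ for the union of these subalgebras. The time evolution is \emph{asymptotically abelian} if
$$
\lim_{t \rightarrow \pm\infty} \| [\alpha_{t}(a), b] \| = 0
$$
for all $a, b$ in $\A$. We call it \emph{$L^{1}$-asymptotically abelian} if this norm is an integrable function of $t$ for all $a, b$ in $\Aloc$.

Asymptotic abelianness was introduced by Doplicher, Kastler and Robinson \cite{dkr} and by Ruelle \cite{ruelle66}. For translations in space it is automatic. For translations in time it is a hypothesis, and much has been built on it. Integrable decay of commutators on a dense subalgebra is assumed in Robinson's treatment of return to equilibrium \cite{robinson}, in the derivation of the KMS condition from stability by Haag, Kastler and Trych-Pohlmeyer \cite{hkt}, and in Ruelle's construction of nonequilibrium steady states \cite{ruelle00}. Section 5.4 of \cite{br} gives an account of the theory.

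On a lattice, the standard examples are fermionic. They are the even part of a free Fermi gas and its small local perturbations, treated by Botvich and Malyshev \cite{bm} and by Jak\v{s}i\'{c}, Ogata and Pillet \cite{jop}. Through the Jordan--Wigner transformation these give results for the XY chain, but only on a proper subalgebra of $\A$. On the whole algebra, the one-sided chain satisfies a twisted form of the condition, with anticommutators for odd observables \cite{ab}, and for the two-sided chain even the twisted form holds only in part \cite{araki}. Simon placed the question for the Heisenberg model on his list of problems \cite{simon}. We know of no earlier example of a spin system with a finite range interaction, translation invariant or not, which is asymptotically abelian on all of $\A$.

Our aim is to provide such examples. Let $X_{s}$ and $Z_{s}$ be the usual Pauli matrices at the site $s = (s_{1}, \ldots, s_{d})$, and let $e = (1, 0, \ldots, 0)$. Both of our examples are modifications of
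$$
H_{I} = \sum_{s} \left( X_{s} + Z_{s-e}Z_{s} \right),
$$
which consists of parallel critical Ising chains. For the first, we remove the bonds which cross one hyperplane and put a longitudinal field at their endpoints:
$$
H_{0} = \sum_{s} X_{s} + \sum_{s_{1} \neq 1} Z_{s-e}Z_{s} + \sum_{s_{1} \in \{0,1\}} Z_{s}.
$$

\begin{theo}\label{main1}
Let $d, R \geq 1$ be integers. There is $\eta > 0$ with the following property. For each subset $Y$ of the slab $\{ s \mid -R < s_{1} \leq R \}$ with diameter at most $R$, let $V_{Y}$ be a self-adjoint element of $\A_{Y}$ with $\|V_{Y}\| \leq \eta$. Let $\alpha$ be the time evolution of $H_{0} + \sum_{Y} V_{Y}$. Then for all $a, b$ in $\Aloc$ there is a constant $C_{a,b}$ such that
$$
\| [\alpha_{t}(a), b] \| \leq C_{a,b} (1 + |t|)^{-3/2}, \qquad t \in \R.
$$
In particular, $\alpha$ is asymptotically abelian and $L^{1}$-asymptotically abelian.
\end{theo}

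The terms $V_{Y}$ are not required to have any symmetry or to be quadratic in fermions, and they may couple all the chains to one another. For $d = 1$, the Hamiltonian $H_{0}$ differs from the translation invariant $H_{I}$ by the single local term $Z_{0} + Z_{1} - Z_{0}Z_{1}$.

The familiar consequences of the $L^{1}$ condition now hold for all observables. We record two of them.

\begin{cor}\label{moller}
Let $\alpha$ be as in Theorem \ref{main1}.
\begin{enumerate}
\item Let $P$ in $\Aloc$ be self-adjoint, of any norm, and let $\omega$ be a KMS state for the evolution perturbed by $P$. Then $\omega \circ \alpha_{t}$ converges weak$^{\ast}$, as $t \rightarrow \infty$, to a KMS state for $\alpha$ at the same temperature.
\item Let $d = 1$ and let $\alpha^{0}$ be the evolution of $H_{0}$. Then $\alpha^{0}_{-t} \circ \alpha_{t}$ converges pointwise in norm, as $t \rightarrow \infty$, to an automorphism of $\A$. Hence $\omega \circ \alpha_{t}$ converges for every $\alpha^{0}$-invariant state $\omega$, such as a product of KMS states of the two half-lines at different temperatures.
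\end{enumerate}
\end{cor}

One might suspect that Theorem \ref{main1} depends on having a distinguished hyperplane. Our second theorem shows that asymptotic abelianness is also possible in a system which is homogeneous in the sense customary for disordered media.

\begin{theo}\label{main2}
Let $d \geq 2$ and $\epsilon > 0$. There is a random family $(\Phi_{s})_{s \in \Z^{d}}$ of self-adjoint elements of $\Aloc$, whose law is invariant and ergodic under the translations of $\Z^{d}$, such that
\begin{enumerate}
\item $\|\Phi_{s}\| \leq 4$, and $\Phi_{s}$ is supported within a fixed, non-random distance of $s$;
\item $\Phi_{s} = X_{s} + Z_{s-e}Z_{s}$ with probability greater than $1 - \epsilon$;
\item almost surely, the time evolution of $\sum_{s} \Phi_{s}$ is asymptotically abelian.
\end{enumerate}
\end{theo}

We should say what is left open. We obtain no rate of decay in Theorem \ref{main2}, and no version of it for $d = 1$. Nor do we decide whether a non-random, translation invariant interaction of finite range can be asymptotically abelian. Our construction cannot produce one (Remark \ref{periodic}).

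Both theorems come from a single mechanism. Suppose that Majorana fermions hop on a tree in which every edge cuts off a finite piece, and that the tree has a perfect matching. Then the hopping terms can be written as local spin operators, and these generate \emph{all} of $\A$. Every spin observable is therefore even in the fermions, and asymptotic abelianness reduces to decay of the Fourier transforms of the spectral measures of the tree. For Theorem \ref{main1} the trees are half-lines. For Theorem \ref{main2} we have to build a stationary spanning tree of $\Z^{2}$ with this decay.

Several ingredients are known. Chapman and Flammia \cite{cf} showed that a sum of Pauli operators is a free fermion Hamiltonian when its anticommutation graph is a line graph. Absorbing a boundary field by an extra fermion is an old device; see Colpa \cite{colpa}. Our perturbation estimate is of the kind proved in \cite{bm, jop}, although we obtain it from an integral inequality in the manner of Lieb and Robinson \cite{lr}. The spectral argument in section 4 adapts the averaging method of Pearson \cite{pearson} for sparse potentials; for such potentials, decay of the Fourier transform of the spectral measure was proved by Krutikov and Remling \cite{kr}.

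Section 2 contains background and the passage from trees to spin systems. In section 3 we treat half-lines and prove Theorem \ref{main1} and Corollary \ref{moller}. Section 4 is devoted to Theorem \ref{main2}.

\section{Spin systems}

\subsection{Dynamics}\label{dynamics}

An interaction of finite range is a family of self-adjoint elements of $\Aloc$ with bounded norms and supports of bounded diameter, such that each site lies in a bounded number of the supports. We denote it by its formal sum $H$. Its time evolution is
$$
\alpha_{t}(a) = \lim e^{itH'} a e^{-itH'},
$$
where $H'$ runs through finite partial sums increasing to $H$ (Theorem 6.2.4 of \cite{br}). For local $a$, the commutator series for $\alpha_{t}(a)$ converges on an interval of $t$ independent of $a$, and the same majorant serves for every subfamily. Consequently, if subfamilies, finite or infinite, increase to the whole family, then their evolutions converge to $\alpha_{t}$ pointwise in norm, for every $t$.

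\subsection{Clifford algebras}

Let $\V$ be a countable set and let $(e_{x})_{x \in \V}$ be the standard basis of $\ell^{2}(\V)$. We write $Cl(\V)$ for the $C^{\ast}$-algebra generated by pairwise anticommuting self-adjoint unitaries $\gamma_{x}$, $x \in \V$. For real $f$ in $\ell^{2}(\V)$, the element $\gamma(f) = \sum_{x} f(x)\gamma_{x}$ has norm $\|f\|$, and
$$
\{ \gamma(f), \gamma(g) \} = 2 \langle f, g \rangle,
$$
where $\{a,b\} = ab + ba$. Each real orthogonal operator $O$ induces an automorphism with $\gamma(f) \mapsto \gamma(Of)$. A product of generators is called a monomial, and it is even or odd according to its length.

\begin{lemma}\label{leibniz}
Let $u = u_{1} \cdots u_{p}$ and $w = w_{1} \cdots w_{q}$ be products of unitaries in a $C^{\ast}$-algebra.
\begin{enumerate}
\item If $p$ is odd, then $\| \{u, w_{1}\} \| \leq \sum_{i} \| \{u_{i}, w_{1}\} \|$.
\item If $p$ is even, then $\| [u, w] \| \leq \sum_{i,j} \| \{u_{i}, w_{j}\} \|$.
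\end{enumerate}
\end{lemma}

\paragraph{Proof:}
Moving $w_{j}$ past one factor at a time gives
$$
u w_{j} - (-1)^{p} w_{j} u = \sum_{i=1}^{p} (-1)^{p-i} u_{1} \cdots u_{i-1} \{u_{i}, w_{j}\} u_{i+1} \cdots u_{p}.
$$
This proves the first part. Together with the Leibniz rule for $[u, \cdot\,]$, it proves the second.
\qed

\subsection{Forests}\label{forests}

\begin{definition}
A \emph{matched forest} consists of a countable set $\V$, a map $\phi : \V \rightarrow \V$ without periodic points, weights $J_{x} \in [1,2]$ for $x$ in $\V$, and a partition of $\V$ into pairs, subject to the following conditions.
\begin{enumerate}
\item The sets $\phi^{-1}(x)$ have bounded cardinality.
\item Each $x$ has only finitely many \emph{descendants}, that is, points $y$ with $\phi^{n}(y) = x$ for some $n \geq 0$.
\item Each pair has the form $s = \{s^{-}, s^{+}\}$ with $\phi(s^{-}) = s^{+}$.
\end{enumerate}
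\end{definition}

We regard this as a graph with an edge of weight $J_{x}$ between $x$ and $\phi(x)$, and we let $h$ be its weighted adjacency operator on $\ell^{2}(\V)$. The pairs will be the sites of a spin system, with algebra $\A$.

Fix a linear order on the sites. For a vertex $x$, let $C(x)$ be the set of sites $c$ with $\phi(c^{+}) = x$. We attach an operator $B_{x}$ to the edge $\{x, \phi(x)\}$ by setting
\begin{equation}\label{Bdef}
B_{s^{-}} = Z_{s} \prod_{c \in C(s^{-}) \cup C(s^{+})} Z_{c},
\qquad
B_{s^{+}} = X_{s} \prod_{c \in C(s^{+})} Z_{c} \prod_{c \in C(\phi(s^{+})),\ c < s} Z_{c}.
\end{equation}
In each product the factors belong to distinct sites, so $B_{x}$ is a self-adjoint unitary. The Hamiltonian of the forest is
$$
H = \sum_{x \in \V} J_{x} B_{x}.
$$
In our applications the sites are identified with $\Z^{d}$ so that pairs joined by an edge lie a bounded distance apart, and we assume this from now on. Then $H$ has finite range.

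\begin{lemma}\label{embed}
There is an injective $\ast$-homomorphism $\iota : \A \rightarrow Cl(\V)$ with
$$
\iota(B_{x}) = i \gamma_{x} \gamma_{\phi(x)}, \qquad x \in \V.
$$
Each of $\iota(X_{s})$ and $\iota(Z_{s})$ is a scalar multiple of an even monomial in those $\gamma_{y}$ for which $y$ is a descendant of $\phi(s^{+})$.
\end{lemma}

\paragraph{Proof:}
We first check that, for $x \neq y$, the operators $B_{x}$ and $B_{y}$ anticommute if their edges have a common vertex and commute otherwise. There are three cases.

The operators $B_{s^{-}}$ commute with one another, and their edges are disjoint.

The operators $B_{s^{-}}$ and $B_{c^{+}}$ anticommute exactly when $Z_{c}$ occurs in $B_{s^{-}}$. This means that $c = s$ or $\phi(c^{+}) \in s$, which says that the edge $\{c^{+}, \phi(c^{+})\}$ meets the edge $s$.

Finally, let $s \neq c$. The edges of $s^{+}$ and $c^{+}$ meet if and only if $\phi(c^{+}) = s^{+}$, or $\phi(s^{+}) = c^{+}$, or $\phi(s^{+}) = \phi(c^{+})$. These conditions are mutually exclusive. Under each of them, either $Z_{c}$ occurs in $B_{s^{+}}$ or $Z_{s}$ occurs in $B_{c^{+}}$, but not both. If none of them holds, neither occurs.

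The self-adjoint unitaries $b_{x} = i\gamma_{x}\gamma_{\phi(x)}$ commute and anticommute according to the same rule. Now rewrite (\ref{Bdef}) as
\begin{equation}\label{solve}
Z_{s} = B_{s^{-}} \prod Z_{c}, \qquad X_{s} = B_{s^{+}} \prod Z_{c},
\end{equation}
with the same index sets as before. In the first formula, each $c^{+}$ has fewer descendants than $s^{+}$. Since these numbers are finite, induction expresses each $Z_{s}$, and then each $X_{s}$, as a word in the $B_{x}$. Only edges between descendants of $\phi(s^{+})$ are used.

Let $\tilde{Z}_{s}$ and $\tilde{X}_{s}$ be the same words in the $b_{x}$. For words in self-adjoint unitaries which pairwise commute or anticommute, all squares and all group commutators are signs, and these signs depend only on the words and on the pattern of anticommutation. So the $\tilde{X}_{s}$ and $\tilde{Z}_{s}$ are self-adjoint unitaries satisfying the Pauli relations. They define a unital $\ast$-homomorphism $\iota$, which is injective because $\A$ is simple. By construction they satisfy (\ref{solve}) with $b$ in place of $B$, and so $\iota(B_{x}) = b_{x}$.
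\qed

Define a bounded, real, antisymmetric operator $K$ on $\ell^{2}(\V)$ by
$$
K e_{x} = J_{x} e_{\phi(x)} - \sum_{\phi(y) = x} J_{y} e_{y}.
$$
Let $\beta_{t}$ be the automorphism of $Cl(\V)$ induced by $e^{2tK}$, and put $u_{yx}(t) = \langle e_{y}, e^{2tK} e_{x} \rangle$. Let $\mu_{x}$ be the spectral measure of $h$ in the vector $e_{x}$. For a finite measure $\mu$ on $\R$ we write $\hat{\mu}(t) = \int e^{itE} \, d\mu(E)$.

\begin{prop}\label{criterion}
Let $\alpha$ be the time evolution of the Hamiltonian of a matched forest.
\begin{enumerate}
\item We have $\iota \circ \alpha_{t} = \beta_{t} \circ \iota$ and $|u_{yx}(t)| = |\langle e_{y}, e^{-2ith} e_{x} \rangle|$.
\item If $\hat{\mu}_{x}$ vanishes at infinity for every $x$, then $\alpha$ is asymptotically abelian.
\end{enumerate}
\end{prop}

\paragraph{Proof:}
We have $i[b_{x}, \gamma_{x}] = 2\gamma_{\phi(x)}$ and $i[b_{x}, \gamma_{\phi(x)}] = -2\gamma_{x}$, and $b_{x}$ commutes with the other generators. Let $H'$ be a finite partial sum of $H$, and let $K'$ be obtained from $K$ by keeping only the corresponding edges. Then conjugation by $e^{it\iota(H')}$ sends $\gamma(f)$ to $\gamma(e^{2tK'}f)$. The operators $K'$ are uniformly bounded and converge strongly to $K$, so $\iota \circ \alpha_{t} = \beta_{t} \circ \iota$.

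Since the graph has no cycles, there is a function $n : \V \rightarrow \Z$ with $n(\phi(x)) = n(x) + 1$. The diagonal unitary $W e_{x} = i^{n(x)} e_{x}$ satisfies $W^{\ast} K W = -ih$. This finishes the first part.

For the second, the spectral measure of the pair $e_{y}, e_{x}$ has a density in $L^{1}(\mu_{x})$. Approximating that density by trigonometric polynomials shows that its Fourier transform also vanishes at infinity. Hence
$$
\| \{ \beta_{t}(\gamma_{x}), \gamma_{y} \} \| = 2|u_{yx}(t)| \rightarrow 0.
$$
By Lemma \ref{embed}, $\iota$ takes each local observable to a finite linear combination of even monomials. Lemma \ref{leibniz} now gives $\|[\alpha_{t}(a), b]\| \rightarrow 0$ for local $a$ and $b$, and the general case follows by density.
\qed

\begin{remark}\label{periodic}
The number of descendants increases strictly along every forward orbit of $\phi$. So no group of automorphisms of a matched forest has finitely many orbits, and the forest cannot be periodic. The translation invariant Ising chain corresponds to $\phi(x) = x+1$ on $\Z$. There the induction in Lemma \ref{embed} has no starting point, and the $B_{x}$ generate only the even part of $\A$.
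\end{remark}

\section{Half-lines}

\subsection{The unperturbed system}

Let $\V = \{1, 2, \ldots\}$, with $\phi(x) = x+1$, all weights equal to $1$, and $n$th site $\{2n-1, 2n\}$. Formula (\ref{Bdef}) gives
$$
B_{1} = Z_{1}, \qquad B_{2n} = X_{n}, \qquad B_{2n+1} = Z_{n}Z_{n+1}, \qquad n \geq 1.
$$
Thus $H_{0}$ is the Hamiltonian of a disjoint union of such half-lines. There are two for each line of $\Z^{d}$ parallel to $e$, one with sites $s_{1} = 1, 2, \ldots$ and one with sites $s_{1} = 0, -1, \ldots$. We put $w(t) = (1+|t|)^{-3/2}$.

\begin{lemma}\label{bessel}
For vertices $x, y$ of a half-line, there is a constant $C$ with $|u_{yx}(t)| \leq C w(t)$ for all $t$.
\end{lemma}

\paragraph{Proof:}
The sine transform diagonalizes $h$, and
\begin{eqnarray*}
\langle e_{y}, e^{ith} e_{x} \rangle &=& \frac{2}{\pi} \int_{0}^{\pi} e^{2it\cos k} \sin(xk) \sin(yk) \, dk \\
&=& i^{x-y} \mathcal{J}_{x-y}(2t) - i^{x+y} \mathcal{J}_{x+y}(2t),
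\end{eqnarray*}
where $\mathcal{J}_{n}$ is the Bessel function. The last expression is a telescoping sum of $y$ terms of the form
$$
i^{n-1} \mathcal{J}_{n-1}(2t) - i^{n+1} \mathcal{J}_{n+1}(2t) = i^{n-1} \frac{n}{t} \mathcal{J}_{n}(2t).
$$
Each of these is $O(|t|^{-3/2})$ as $|t| \rightarrow \infty$. Now apply part 1 of Proposition \ref{criterion}.
\qed

With Lemmas \ref{leibniz} and \ref{embed}, this already proves Theorem \ref{main1} when all the $V_{Y}$ are zero.

\subsection{Perturbations}

\paragraph{Proof of Theorem \ref{main1}:}
Let $\V$ be the forest of $H_{0}$, and let $S \subset \V$ consist of the first $2R+1$ vertices of every half-line. The constants $C_{1}$ and $C_{2}$ below depend only on $d$ and $R$.

By section \ref{dynamics}, it is enough to treat a finite partial sum $V$ of $\sum V_{Y}$, provided our estimates do not depend on the partial sum. Let $\beta^{V}$ be the perturbation of $\beta$ by the bounded element $\iota(V)$. Then $\iota$ intertwines the evolution of $H_{0} + V$ with $\beta^{V}$.

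By Lemma \ref{embed}, $\iota(V_{Y})$ is a linear combination of even monomials in the $\gamma_{z}$, where $z$ runs over the points of $S$ on the half-lines which meet $Y$. The number of these points is bounded in terms of $d$ and $R$, and so is the number of sets $Y$ for which a given $z$ appears. The monomials indexed by distinct finite sets are orthonormal for the trace, so every coefficient has modulus at most $\eta$. It follows that
$$
F_{z} = i[\iota(V), \gamma_{z}]
$$
vanishes for $z \notin S$. For $z$ in $S$, it is a linear combination $\sum_{j} \lambda_{j} M_{j}$ of odd monomials in generators indexed by $S$, with
\begin{equation}\label{coeff}
\sum_{j} |\lambda_{j}| \, \mathrm{length}(M_{j}) \leq C_{1} \eta.
\end{equation}

Duhamel's formula reads
$$
\beta^{V}_{t}(\gamma_{x}) = \beta_{t}(\gamma_{x}) + \int_{0}^{t} \sum_{z \in S} u_{zx}(t-r) \, \beta^{V}_{r}(F_{z}) \, dr.
$$
Only the $2R+1$ points of $S$ on the half-line of $x$ contribute to the sum. Fix $y$ in $\V$, and for $t \geq 0$ put
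$$
c_{x}(t) = \| \{ \beta^{V}_{t}(\gamma_{x}), \gamma_{y} \} \|, \qquad c(t) = \sup_{x \in S} c_{x}(t) \leq 2.
$$
Take the anticommutator of Duhamel's formula with $\gamma_{y}$. Part 1 of Lemma \ref{leibniz} and (\ref{coeff}) give, for every $x$ in $\V$,
\begin{equation}\label{volterra}
c_{x}(t) \leq 2|u_{yx}(t)| + C_{1}\eta \int_{0}^{t} \sum_{z \in S} |u_{zx}(t-r)| \, c(r) \, dr.
\end{equation}

By Lemma \ref{bessel}, for all $x$ in $S$ we have
$$
\sum_{z \in S} |u_{zx}(t)| \leq C_{2} w(t), \qquad |u_{yx}(t)| \leq C_{y} w(t),
$$
where $C_{y}$ depends only on $y$ and $R$. Splitting the integral at $t/2$ shows that
$$
\int_{0}^{t} w(t-r) w(r) \, dr \leq 12 \, w(t).
$$
So the finite quantity $M(T) = \sup_{0 \leq t \leq T} c(t)/w(t)$ satisfies
$$
M(T) \leq 2C_{y} + 12 C_{1} C_{2} \eta \, M(T).
$$
Choose $\eta$ with $24 C_{1} C_{2} \eta \leq 1$. This choice does not depend on $y$, and it yields $c(t) \leq 4C_{y} w(t)$ for all $t \geq 0$.

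We substitute this bound in (\ref{volterra}) and use Lemma \ref{bessel} again. For arbitrary $x$ and $y$ we obtain $c_{x}(t) \leq C_{x,y} w(t)$, with a constant independent of the partial sum $V$. Lemma \ref{embed} and part 2 of Lemma \ref{leibniz} now give the theorem for $t \geq 0$. For negative times, note that $\|[\alpha_{-t}(a), b]\| = \|[\alpha_{t}(b), a]\|$.
\qed

The corollary follows by the usual argument for M{\o}ller morphisms \cite{robinson, ruelle00}, which we include since it is short.

\paragraph{Proof of Corollary \ref{moller}:}
Let $\alpha^{P}$ be the perturbed evolution. For local $a$, the derivative of $\alpha^{P}_{-t}(\alpha_{t}(a))$ has norm $\|[P, \alpha_{t}(a)]\|$, which is integrable. So $\alpha^{P}_{-t} \circ \alpha_{t}$ converges pointwise to a unital endomorphism $\kappa$ of $\A$, and $\kappa \circ \alpha_{t} = \alpha^{P}_{t} \circ \kappa$. Since $\omega$ is $\alpha^{P}$-invariant, $\omega \circ \alpha_{t}$ converges to $\omega \circ \kappa$. The intertwining relation carries the KMS condition from $\omega$ to $\omega \circ \kappa$.

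If $d = 1$, then $V = \sum V_{Y}$ is local, and the case $P = -V$ gives the convergence of $\alpha^{0}_{-t} \circ \alpha_{t}$. Theorem \ref{main1} applies to $\alpha^{0}$ as well, so $\alpha_{-t} \circ \alpha^{0}_{t}$ also converges. The two limits are inverse to each other.
\qed

\section{Homogeneous systems}

By Proposition \ref{criterion}, we need a stationary matched forest for which every $\hat{\mu}_{x}$ vanishes at infinity. We shall build it from combs whose teeth are smaller combs. An infinite periodic comb has absolutely continuous spectrum. The main point is that cutting it to a long finite piece, and using that piece as the tooth of the next comb, changes the Fourier transforms very little \emph{uniformly in time}.

\subsection{Combs}

Let $T$ be a finite weighted tree with root $r$ and adjacency operator $h_{T}$. Let $\ell \geq 1$ be an integer and let $J \in [1,2]$. The \emph{comb} $C(T, \ell, J)$ consists of the line $\Z$, with edges of weight $J$, together with copies $T^{j}$ of $T$, $j \in \Z$. The root of $T^{j}$ is joined to the point $j\ell$ by an edge of weight $1$. The \emph{finite comb} $C_{m}(T, \ell, J)$ is the subtree formed by the \emph{spine} $\{1, \ldots, m\ell\}$ and the copies $T^{1}, \ldots, T^{m}$. Its root is $m\ell$.

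Define polynomials by $Q_{0} = 0$, $Q_{1} = 1$ and $Q_{n+1}(z) = zQ_{n}(z) - Q_{n-1}(z)$. We call the triple $(T, \ell, J)$ \emph{regular} if no eigenvector of $h_{T}$ vanishes at $r$, and $Q_{\ell}(E/J) \neq 0$ for every eigenvalue $E$ of $h_{T}$.

\begin{lemma}\label{noeigen}
Let $(T, \ell, J)$ be regular. Then the adjacency operator of $C(T, \ell, J)$ has no eigenvalues, and no eigenvector of $C_{m}(T, \ell, J)$ vanishes at the root.
\end{lemma}

\paragraph{Proof:}
Let $\psi$ be a square summable solution of the eigenvalue equation at energy $E$ on either graph. On the finite comb, we put $\psi(0) = \psi(m\ell+1) = 0$. On each copy $T^{j}$ we have $(E - h_{T})\psi = \psi(j\ell) e_{r}$.

Suppose first that $E$ is an eigenvalue of $h_{T}$. Pairing the last equation with an eigenvector shows that $\psi(j\ell) = 0$ for all $j$. The recursion along the line gives $\psi((j+1)\ell) = Q_{\ell}(E/J)\psi(j\ell+1)$, so $\psi$ vanishes on the whole line, or spine. The equation at $j\ell$ then shows that $\psi$ vanishes at the root of $T^{j}$. By regularity it vanishes on $T^{j}$, and so $\psi = 0$.

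Now suppose that $E$ is not an eigenvalue of $h_{T}$. Then $\psi = \psi(j\ell)(E - h_{T})^{-1}e_{r}$ on $T^{j}$. So along the line $\psi$ solves a second order difference equation with a potential of period $\ell$. Its transfer matrix over one period has determinant one, and no non-zero solution tends to zero in both directions. This settles the infinite comb. On the finite comb, $\psi(m\ell) = \psi(m\ell+1) = 0$ forces $\psi = 0$.
\qed

We attach the following rational functions to the triple $(T, \ell, J)$. For $v$ in $T$, let $g_{v}(z) = \langle e_{v}, (z - h_{T})^{-1} e_{r} \rangle$, and let
$$
\sigma(z) = \frac{J Q_{\ell-1}(z/J)}{Q_{\ell}(z/J)}, \qquad
\tau(z) = \frac{J}{Q_{\ell}(z/J)}, \qquad
D(z) = \frac{z - 2\sigma(z) - g_{r}(z)}{\tau(z)}.
$$
Note that $\sigma$ and $\tau$ do not depend on $T$, and that $D(z) \sim (z/J)^{\ell}$ at infinity.

These functions arise as follows. Suppose that $(z-h)\psi$ vanishes away from $\ell\Z$, and write $\psi_{j} = \psi(j\ell)$. Solving along the line and on the teeth gives
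$$
J\psi(j\ell \pm 1) = \sigma\psi_{j} + \tau\psi_{j \pm 1}, \qquad \psi(v) = g_{v}\psi_{j} \quad (v \in T^{j}).
$$
Therefore
\begin{equation}\label{reduced}
\left( (z-h)\psi \right)(j\ell) = \tau \left( D\psi_{j} - \psi_{j-1} - \psi_{j+1} \right).
\end{equation}
This holds whenever $z$ is neither an eigenvalue of $h_{T}$ nor a zero of $Q_{\ell}(z/J)$. Let $\mathcal{B}$ be the set of real $E$, other than these finitely many points, with $|D(E)| < 2$. It is a bounded open set. On it we define a real analytic function $k$ by
$$
D(E) = 2\cos k(E), \qquad 0 < k(E) < \pi.
$$

\begin{lemma}\label{density}
Let $(T, \ell, J)$ be regular and let $v$ be a vertex of $T = T^{0}$. The spectral measure of $C(T, \ell, J)$ at $v$ is absolutely continuous and carried by $\mathcal{B}$. Its density is
$$
\rho_{v} = \frac{g_{v}^{2}}{\pi |\tau| \sqrt{4 - D^{2}}} = \frac{g_{v}^{2}}{2\pi |\tau| \sin k}.
$$
\end{lemma}

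\paragraph{Proof:}
Let $G(z) = (z-h)^{-1}$ for $\mathrm{Im}\, z > 0$, and apply (\ref{reduced}) to $\psi = G(z)e_{0}$. Since $\psi$ is square summable, $\psi_{j} = \psi_{0}\zeta^{|j|}$, where $\zeta + \zeta^{-1} = D$ and $|\zeta| < 1$. The equation at $0$ gives $\tau(\zeta^{-1} - \zeta)\psi_{0} = 1$. Hence
$$
G_{00}^{2} = \frac{1}{\tau^{2}(D^{2} - 4)}.
$$
The resolvent identity gives
$$
G_{vv} = \langle e_{v}, (z - h_{T})^{-1} e_{v} \rangle + g_{v}^{2} G_{00}.
$$
So $G_{vv}$ extends continuously to the real axis, apart from a finite set. Its imaginary part there has modulus $\pi\rho_{v}$ on $\mathcal{B}$ and is zero elsewhere. By Lemma \ref{noeigen}, the finite set carries no mass.
\qed

\subsection{Comparison of spectral measures}

\begin{lemma}\label{corput}
Let $c$ be a smooth function with compact support in $\mathcal{B}$. Then
$$
\lim_{|q| \rightarrow \infty} \ \sup_{t \in \R} \left| \int c(E) \, e^{i(qk(E) + tE)} \, dE \right| = 0.
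$$
\end{lemma}

\paragraph{Proof:}
The function $k$ is not affine on any interval, because $2\cos k$ is rational and not constant. So $k''$ has finitely many zeros in the support of $c$. Small intervals around these zeros contribute little to the integral, whatever the values of $q$ and $t$. The rest of the support is covered by finitely many intervals on which $|k''| \geq \delta$, for some $\delta > 0$. There the second derivative of the phase has modulus at least $|q|\delta$, for every $t$. By van der Corput's lemma (section VIII.1.2 of \cite{stein}), the integral over each such interval is at most an absolute constant times $(|q|\delta)^{-1/2}(\|c\|_{\infty} + \|c'\|_{1})$.
\qed

The next proposition contains the main computation.

\begin{prop}\label{compare}
Let $(T, \ell, J)$ be regular, and put $T'_{m} = C_{m}(T, \ell, J)$. Let $\ell'$ and $J'$ be such that $(T'_{m}, \ell', J')$ is regular for every even $m$. Fix $v$ in $T$, and let $\mu$ be the spectral measure of $C(T, \ell, J)$ at $v$. For even $m$ and $1 \leq p \leq m$, let $\mu_{m,p}$ be the spectral measure of $C(T'_{m}, \ell', J')$ at the copy of $v$ in $T^{p} \subset T'_{m}$. Then
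$$
\sup_{t \in \R} | \hat{\mu}_{m,p}(t) - \hat{\mu}(t) | \rightarrow 0 \qquad \text{as } \min(p, m-p) \rightarrow \infty.
$$
\end{prop}

\paragraph{Proof:}
In this proof, primes mark the functions attached to the triple $(T'_{m}, \ell', J')$. The functions $\sigma'$ and $\tau'$ do not depend on $m$. We delete their poles from $\mathcal{B}$.

We first compute the density of $\mu_{m,p}$ on $\mathcal{B}$, ignoring a finite set of energies which depends on $m$. Let $\psi = (E - h_{T'_{m}})^{-1} e_{m\ell}$, and put $\psi_{0} = 0$. For $1 \leq j < m$ equation (\ref{reduced}) applies, so $\psi_{j}$ is a constant multiple of $\sin(jk)$ for $0 \leq j \leq m$. The root has only one neighbour on the spine, and the equation there is
$$
(\tau D + \sigma)\psi_{m} - \tau\psi_{m-1} = 1.
$$
Thus $\psi_{j} = \sin(jk)/N(mk, E)$, where
$$
N(\theta, E) = \tau \sin(\theta + k) + \sigma \sin\theta.
$$
For the root of $T'_{m}$ and for our copy of $v$, this gives
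$$
g'_{r} = \frac{\sin(mk)}{N(mk, E)}, \qquad g'_{v} = \frac{g_{v} \sin(pk)}{N(mk, E)}.
$$
Hence $D'(E) = \Delta(mk(E), E)$, where
$$
\Delta(\theta, E) = \frac{1}{\tau'} \left( E - 2\sigma' - \frac{\sin\theta}{N(\theta, E)} \right),
\qquad
\left| \frac{\partial \Delta}{\partial \theta} \right| = \frac{|\tau| \sin k}{|\tau'| N^{2}}.
$$
Define $\Psi$ on $(\R/\pi\Z) \times \mathcal{B}$ by
$$
\Psi = \frac{|\partial\Delta/\partial\theta|}{\sqrt{4 - \Delta^{2}}}
$$
on the open set where $N \neq 0$ and $|\Delta| < 2$, and by $\Psi = 0$ elsewhere. This function is lower semicontinuous, and it depends on neither $m$ nor $p$. Applying Lemma \ref{density} to both combs, we find that the density of $\mu_{m,p}$ on $\mathcal{B}$ is
\begin{equation}\label{riesz}
\frac{g_{v}^{2} \sin^{2}(pk)}{\pi |\tau| \sin k} \, \Psi(mk, E) = \rho_{v}(E) \left( 1 - \cos 2pk \right) \Psi(mk, E).
\end{equation}

For fixed $E$, the map
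$$
\theta \mapsto \frac{\sin\theta}{N(\theta, E)} = \frac{1}{\sigma + \tau\cos k + \tau \sin k \cot\theta}
$$
is a bijection from $\R/\pi\Z$ onto $\R \cup \{\infty\}$. The same is then true of $\Delta(\cdot, E)$, so
\begin{equation}\label{mean}
\frac{1}{\pi} \int_{0}^{\pi} \Psi(\theta, E) \, d\theta = \frac{1}{\pi} \int_{-2}^{2} \frac{d\Delta}{\sqrt{4 - \Delta^{2}}} = 1.
\end{equation}

Now let $\delta > 0$. By (\ref{mean}) and lower semicontinuity, there is a continuous function $f$, with compact support in $(\R/\pi\Z) \times \mathcal{B}$, such that $0 \leq f \leq \rho_{v}\Psi$ and whose mean $\bar{f}$ over $\theta$ satisfies $\| \rho_{v} - \bar{f} \|_{1} < \delta$. Choose a finite sum
$$
f_{1}(\theta, E) = \sum_{j} c_{j}(E) e^{2ij\theta},
$$
with each $c_{j}$ smooth and compactly supported in $\mathcal{B}$, such that $|\mathcal{B}| \sup|f - f_{1}| < \delta$. Here $|\mathcal{B}|$ is the Lebesgue measure of $\mathcal{B}$. Then $\| \rho_{v} - c_{0} \|_{1} < 2\delta$.

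Consider the positive measure
$$
d\nu = (1 - \cos 2pk) \, f(mk, E) \, dE.
$$
By (\ref{riesz}) we have $\nu \leq \mu_{m,p}$. Replacing $f$ by $f_{1}$ changes $\hat{\nu}$ by at most $2\delta$. After this replacement the density is $c_{0}$ plus a fixed number of terms $c_{j}e^{2iqk}$, with coefficients $1$ or $-1/2$. In these terms, either $q = jm$ with $j \neq 0$, or $q = jm \pm p$. In every case $|q| \geq \min(p, m-p)$. So Lemma \ref{corput} gives
$$
\sup_{t} | \hat{\nu}(t) - \hat{\mu}(t) | \leq 5\delta
$$
once $\min(p, m-p)$ is large enough.

Taking $t = 0$, we see that $\nu$ has mass at least $1 - 5\delta$. Since $\mu_{m,p}$ is a probability measure which dominates $\nu$, their difference has total variation at most $5\delta$. Hence $\sup_{t} | \hat{\mu}_{m,p}(t) - \hat{\mu}(t) | \leq 10\delta$.
\qed

\subsection{The random tree}

We define finite trees $T_{n}$, integers $a_{n}, b_{n}, m_{n}, q_{n}$ and weights $J^{(n)}$ by induction. Each $T_{n}$ will have a perfect matching, and each triple $(T_{n}, b_{n}, J^{(n)})$ will be regular.

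Let $a_{1}$ be a large even integer. Let $T_{1}$ be a path with $a_{1}$ vertices and unit weights, rooted at one end. We regard it as its own spine. Put $b_{1} = 1$ and $J^{(1)} = 1$. This triple is regular.

Suppose that $T_{n}$, $a_{n}$, $b_{n}$ and $J^{(n)}$ are given. We make the following choices, in order.
\begin{enumerate}
\item Put $b_{n+1} = a_{n} + 1$.
\item For even $m$, the tree $T'_{m} = C_{m}(T_{n}, b_{n}, J^{(n)})$ has a perfect matching, obtained by adding consecutive pairs along the new spine. A tree has at most one perfect matching, and up to sign the determinant of its adjacency operator is the product of the squared weights of the matched edges. So $0$ is not an eigenvalue of $T'_{m}$. By this and Lemma \ref{noeigen}, the triple $(T'_{m}, b_{n+1}, J)$ is regular for all but finitely many $J$. Choose $J^{(n+1)} \in [1,2]$ which makes it regular for every even $m$.
\item Apply Proposition \ref{compare} with $\ell' = b_{n+1}$ and $J' = J^{(n+1)}$. Choose $q_{n} \geq 2$ so that, for every $v$ in $T_{n}$, the supremum there is at most $2^{-n}$ whenever $q_{n} \leq p \leq m - q_{n}$.
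\item Choose an even $m_{n} \geq \max(2^{n+1}q_{n}, 2a_{n})$. Put $T_{n+1} = T'_{m_{n}}$ and $a_{n+1} = m_{n}b_{n}$.
\end{enumerate}
It is essential that $b_{n+1}$ and $J^{(n+1)}$ are fixed before $m_{n}$.

We draw $T_{n}$ as a spanning tree of a rectangle in $\Z^{2}$, with its root at the upper right corner. For odd $n$, the rectangle has $a_{n}$ columns and $b_{n}$ rows, and the spine is the top row. To obtain $T_{n+1}$, stack $m_{n}$ such rectangles vertically and add one column on the right. This column is the new spine, and its vertex number $jb_{n}$ is adjacent to the root of the $j$th rectangle, as required. The new rectangle has $b_{n+1}$ columns and $a_{n+1}$ rows. For even $n$ we do the same with rows and columns interchanged.

\paragraph{Proof of Theorem \ref{main2}:}
It suffices to treat $d = 2$. For larger $d$, we use the same random forest in every plane parallel to the first two axes and apply Proposition \ref{criterion} to the disjoint union.

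The probability space is given by the usual cutting and stacking construction. Let
$$
\Omega_{n} = T_{n} \times \prod_{i \geq n} \{1, \ldots, m_{i}\}.
$$
We give each vertex of $T_{n}$ the mass $(m_{1} \cdots m_{n-1})^{-1}$, and each of the other factors the uniform probability. Send $(v, p_{n}, p_{n+1}, \ldots)$ to $(v', p_{n+1}, \ldots)$, where $v'$ is the copy of $v$ in the $p_{n}$th tooth of $T_{n+1}$. This is a measure preserving inclusion of $\Omega_{n}$ in $\Omega_{n+1}$. Let $\Omega$ be the union. Since $|T_{n}| = a_{n}b_{n}$ and $a_{n+1} \geq 2a_{n}$, its total mass is
$$
a_{1} \prod_{n \geq 1} \left( 1 + \frac{1}{a_{n}} \right) \leq a_{1} e^{2/a_{1}}.
$$
We normalize this to a probability measure. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{good}
q_{n} \leq p_{n} \leq m_{n} - q_{n} \qquad \text{for all large } n.
\end{equation}
We discard the null set where this fails.

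A point $(v, p_{n}, p_{n+1}, \ldots)$ determines nested copies $R_{n} \subset R_{n+1} \subset \cdots$ of $T_{n}, T_{n+1}, \ldots$ in $\Z^{2}$, placed so that $v$ is at the origin. By (\ref{good}), eventually $R_{n}$ is neither the first nor the last tooth of $R_{n+1}$. Since the directions alternate, these rectangles exhaust $\Z^{2}$, and their union is a weighted spanning tree. Let $\phi(x)$ be the neighbour of $x$ on the way to the root of $R_{n}$, for large $n$. The descendants of a vertex of $R_{n}$ all lie in $R_{n}$, and the matchings of the $R_{n}$ are compatible. So we have a random matched forest.

The group $\Z^{2}$ acts on $\Omega$ by moving the origin. The element $u$ replaces $v$ by $v + u$ in $T_{n}$, where $n$ is so large that $u \in R_{n}$. This preserves the measure, since all vertices of $T_{n}$ have the same mass. An invariant set depends only on the tail of the sequence $(p_{n})$, so the action is ergodic by Kolmogorov's zero-one law.

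Next we verify the hypothesis of part 2 of Proposition \ref{criterion}. Fix a point of $\Omega$ and a vertex $x$. For large $n$ we have $x \in R_{n}$, and we let $\mu^{(n)}$ be the spectral measure of $C(T_{n}, b_{n}, J^{(n)})$ at the corresponding vertex of $T_{n}$. By Lemma \ref{density} and the Riemann--Lebesgue lemma, $\hat{\mu}^{(n)}$ vanishes at infinity. By (\ref{good}) and the choice of $q_{n}$,
$$
\sup_{t} | \hat{\mu}^{(n+1)}(t) - \hat{\mu}^{(n)}(t) | \leq 2^{-n}
$$
for all large $n$. So the functions $\hat{\mu}^{(n)}$ converge uniformly, and their limit vanishes at infinity.

Both in the comb and in our forest, $R_{n}$ is attached to the rest of the graph only at its root. The distance from $x$ to that root tends to infinity. So each moment of $\mu^{(n)}$ eventually equals the corresponding moment of $\mu_{x}$. All these measures are supported in one bounded interval, so $\mu^{(n)} \rightarrow \mu_{x}$ weakly. The uniform limit is therefore $\hat{\mu}_{x}$, and this function vanishes at infinity.

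It remains to place the spins. Let $\Lambda$ be the sublattice of $\Z^{2}$ with basis $(2,0), (1,1)$. Each pair of the matching contains exactly one point of $\Lambda$, and we identify the pair with that point. We order the sites lexicographically and put
$$
\Phi_{s} = J_{s^{-}} B_{s^{-}} + J_{s^{+}} B_{s^{+}}, \qquad s \in \Lambda.
$$
This family is covariant under $\Lambda$. Our basis identifies $\Lambda$ with $\Z^{2}$ and takes $(2,0)$ to $e$. Part 1 of the theorem follows from (\ref{Bdef}), and part 3 from Proposition \ref{criterion}.

If the origin lies in a copy of $T_{1}$, and is not among its first two or last two vertices, then (\ref{Bdef}) gives $\Phi_{0} = X_{0} + Z_{-e}Z_{0}$. This event has probability at least $(1 - 4/a_{1})e^{-2/a_{1}}$, which exceeds $1 - \epsilon$ if $a_{1}$ is large. Finally, $\Lambda$ has index two in $\Z^{2}$, so its action on $\Omega$ has at most two ergodic components. On at least one of them the event has conditional probability greater than $1 - \epsilon$. Restricting to that component gives ergodicity and part 2.
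\qed

\end{document}
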